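\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}

\newcommand{\Cr}{\operatorname{cr}}
\newcommand{\rcr}{\operatorname{rcr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\title{Block designs and the $k$-planar crossing number of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C10; secondary 05B30, 05C70, 05D40}
\keywords{$k$-planar crossing number, midrange crossing constant, resolvable graph design, biplanar crossing number}

\begin{document}

\begin{abstract}
The {\em $k$-planar crossing number} $\Cr_k(G)$ is the least total number of crossings when the edges of $G$ are shared among $k$ planes. Shahrokhi et al. [\emph{Discrete Applied Mathematics} {\bf 155} 1106--1115, (2007)] found the order of magnitude of $\Cr_k(K_n)$, and the constant factor has remained open. We settle this problem for $k\to\infty$: uniformly in $n$, the value of $\Cr_k(K_n)$ is asymptotically the smallest crossing number of a graph with $kn$ vertices and $\binom n2$ edges, up to an additive $o(kn)$. Hence $\Cr_k(K_n)\sim\kappa n^4/(8k^2)$ if also $n/k\to\infty$, where $\kappa$ is the midrange crossing constant, and there are explicit asymptotic formulas for $6k\le n\le 10k$. We prove an analogous result for complete bipartite graphs and for rectilinear drawings. For small $k$ we improve the upper bounds, including the leading term of Owens' 1971 bound on $\Cr_2(K_n)$.
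\end{abstract}

\maketitle

\section{Introduction}

This note applies the block design method of Asplund et al.~\cite{designs} to a question that they do not treat: how many crossings does a complete graph need in $k$ planes?

Graphs are finite and simple, except that a base graph in Section~\ref{method} may have loops. The \emph{crossing number} $\Cr(G)$ is the least number of edge crossings in a drawing of $G$ in the plane. The \emph{$k$-planar crossing number} $\Cr_k(G)$ is the minimum of $\Cr(G_1)+\dots+\Cr(G_k)$ over all partitions of the edges of $G$ into graphs $G_1,\dots,G_k$. In an optimal drawing, two edges cross at most once, and adjacent edges do not cross. Deleting a random vertex therefore shows that $\Cr_k(K_n)/\binom n4$ is nondecreasing in $n$, so the limit
$$c_k=\lim_{n\to\infty}\frac{\Cr_k(K_n)}{n^4}$$
exists. Hill's drawings give $c_1\le\frac1{64}$. Proofs of the Harary--Hill and Zarankiewicz conjectures, which give the exact crossing numbers of $K_n$ and $K_{m,n}$, were recently announced~\cite{openai}.

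Owens~\cite{owens} introduced $\Cr_2$ in 1971 as a model for two-layer circuits, and proved $64c_2\le\frac7{24}$. Durocher, Gethner, and Mondal~\cite{DGM} improved the lower order terms of his construction. Shahrokhi, S\'ykora, Sz\'ekely, and Vr\v to~\cite{kplanar} considered all $k$. They proved $c_k\ge\frac{1}{432k^2}$, and used affine planes to get $64c_k\le\frac{k}{(k-1)^3}$ when $k-1$ is a prime power. Shavali and Zarrabi-Zadeh~\cite{SZ} replaced $432$ by $232$, and asked whether the ratio between the upper and lower bounds can be reduced further, for complete and for complete bipartite graphs. Each advance on the crossing lemma improves the lower bound. The constant $1/27.48$ of B\"ungener and Kaufmann~\cite{BK} gives $220$ in place of $232$, and the constant $2/27$ of the recent preprint~\cite{lemma} gives $108$.

For arbitrary graphs, Asplund et al.~\cite{designs}, building on Pach, Sz\'ekely, T\'oth, and T\'oth~\cite{pach}, used resolvable designs to prove $\Cr_k(G)\le(1+o(1))\Cr(G)/k^2$ as $k\to\infty$. For $K_n$ this leads to the same asymptotic bound as the affine planes:
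\begin{equation}\label{eq:old}
c_k\le\frac{1+o(1)}{64k^2}.
\end{equation}

Write $\kappa(N,e)$ for the smallest crossing number of a graph with $N$ vertices and at least $e$ edges. Confirming a conjecture of Erd\H os and Guy, Pach, Spencer, and T\'oth~\cite{PST} proved that there is a number $\kappa>0$, the \emph{midrange crossing constant}, such that
\begin{equation}\label{eq:mid}
\kappa(N,e)=(\kappa+o(1))\frac{e^3}{N^2}\qquad\text{if } e/N\to\infty \text{ and } e/N^2\to0.
\end{equation}
Pach and T\'oth~\cite{PT} showed $\kappa\le\frac{8}{9\pi^2}$ (see also~\cite{remarks}), and Lepsveridze and Sol\'e-Pi~\cite{LS} showed that this inequality is strict.

Placing the $k$ planes of a drawing of $K_n$ side by side gives a drawing of a graph with $kn$ vertices and $\binom n2$ edges. Thus
\begin{equation}\label{eq:lower}
\Cr_k(K_n)\ge\kappa\left(kn,\tbinom n2\right).
\end{equation}
This is essentially the lower bound argument of~\cite{pach}. It ignores the requirement that the $k$ graphs fit together to form $K_n$. Our main result is that this requirement costs almost nothing.

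\begin{theorem}\label{th:main}
For every $\eps>0$ there is a $k_0$ such that, for all $k\ge k_0$ and all $n$,
$$\kappa\left(kn,\tbinom n2\right)\le\Cr_k(K_n)\le(1+\eps)\,\kappa\left(kn,\tbinom n2\right)+\eps kn.$$
\end{theorem}

The additive term matters only when $n\le(6+o(1))k$, because Euler's formula gives $\kappa(N,e)\ge e-3N$. The next theorem makes the estimate concrete.

\begin{theorem}\label{th:values}
Let $k\to\infty$.
\begin{enumerate}[{\rm (i)}]
\item\label{it:mid} If $n/k\to\infty$, then $\Cr_k(K_n)=\left(\frac\kappa8+o(1)\right)\frac{n^4}{k^2}$. In particular, $k^2c_k\to\frac\kappa8$.
\item\label{it:linear} If $n/k\to x$, then
$$\frac{\Cr_k(K_n)}{k^2}\to\begin{cases}x(x-6)/2&\text{for } 6\le x\le8,\\ x(7x-50)/6&\text{for } 8\le x\le10.\end{cases}$$
\item\label{it:all} Every graph $G$ with $e$ edges has $\Cr_k(G)\le\left(\frac\kappa2+o(1)\right)\frac{e^2}{k^2}$, where the $o(1)$ term depends only on $k$. The constant $\frac\kappa2$ is best possible.
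\end{enumerate}
\end{theorem}

Since $\frac\kappa8<\frac1{9\pi^2}<\frac1{88.8}$, the bound \eqref{eq:old} is not tight. The numerical value of $\kappa$ is unknown, and we do not find it. Part (\ref{it:mid}) identifies the constant for $\Cr_k(K_n)$ with $\kappa/8$, so that any bound on one is a bound on the other.

These theorems give no estimate for $k_0$, and the exact value of $c_k$ remains open for each fixed $k\ge2$. The following explicit bound improves the earlier ones for $2\le k\le10$; see Table~\ref{table}.

\begin{theorem}\label{th:small}
For all $k$ and $n$,
$$\Cr_k(K_n)\le\frac{3}{2k\cdot16^k}\binom{2k}{k}^2\binom n4 .$$
In particular, $64c_2\le\frac9{32}<\frac7{24}$.
\end{theorem}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$k$ & earlier bound on $64c_k$ & bound from Theorem~\ref{th:small}\\
\hline\hline
2 & 0.2917 \cite{owens} & 0.2813\\
3 & 0.1667 \cite{designs} & 0.1303\\
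4 & 0.0979 \cite{designs} & 0.0748\\
5 & 0.0667 \cite{designs} & 0.0485\\
6 & 0.0394 \cite{designs} & 0.0340\\
7 & 0.0358 \cite{designs} & 0.0251\\
8 & 0.0234 \cite{kplanar} & 0.0193\\
9 & 0.0176 \cite{kplanar} & 0.0153\\
10 & 0.0138 \cite{kplanar} & 0.0125\\
\hline
\end{tabular}
\end{center}
\caption{Upper bounds on $64c_k$, rounded up. The entries from \cite{designs} come from applying its bounds on $\Cr_k(G)/\Cr(G)$ to Hill's drawings.}\label{table}
\end{table}

We next turn to complete bipartite graphs. Define $\kappa_b(N,e)$ like $\kappa(N,e)$, but with the minimum taken over bipartite graphs. Czabarka, Reiswig, Sz\'ekely, and Wang~\cite{classes} proved that \eqref{eq:mid} holds for $\kappa_b(N,e)$ with some constant $\kappa_b>0$. Zarankiewicz's drawings and \cite{designs} give $\Cr_k(K_{m,n})\le\frac{m^2n^2}{16k^2}$. For $k=2$, Czabarka, S\'ykora, Sz\'ekely, and Vr\v to~\cite{survey} gave drawings with $(1+o(1))\frac{m^2n^2}{72}$ crossings.

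\begin{theorem}\label{th:bip} The following hold.
\begin{enumerate}[{\rm (i)}]
\item\label{it:bipmid} If $k$, $m/k$ and $n/k$ all tend to infinity, then $\Cr_k(K_{m,n})=\left(\frac{\kappa_b}4+o(1)\right)\frac{m^2n^2}{k^2}$. Here $\frac{\kappa_b}{4}\le\frac\kappa2<\frac1{22.2}$.
\item\label{it:bipeven} For even $k$ we have $\Cr_k(K_{m,n})\le\frac{m(m-1)n(n-1)}{2\pi^2k^2}$. In particular, $\Cr_2(K_{m,n})\le\frac{m^2n^2}{78.9}$.
\end{enumerate}
\end{theorem}

Finally, let $\rcr(G)$ and $\rcr_k(G)$ be the versions of $\Cr(G)$ and $\Cr_k(G)$ in which edges are straight segments. As in \cite{pach,designs}, a vertex may have different positions in different planes. Define $\overline\kappa(N,e)$ using $\rcr$. Then \eqref{eq:mid} holds for $\overline\kappa(N,e)$ with some constant $\overline\kappa>0$, again by~\cite{PST}.

\begin{theorem}\label{th:rect}
Theorems~\ref{th:main} and~\ref{th:values} hold for $\rcr_k$, with $\overline\kappa(N,e)$ and $\overline\kappa$ in place of $\kappa(N,e)$ and $\kappa$. In Theorem~\ref{th:values}(\ref{it:mid}), $c_k$ is then defined using $\rcr_k$.
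\end{theorem}

\section{Methodology}\label{method}

We start from the scheme of \cite{designs}. Let $B$ be a \emph{base graph}, possibly with loops. Partition its edges into at most $k$ \emph{classes}, and split each class into pairwise vertex-disjoint subgraphs, called \emph{types}. Let $\xi\colon V(G)\to V(B)$ be a labeling that maps every edge of $G$ to an edge or a loop of $B$. For a type $T$, let $G_T$ be the graph formed by the edges of $G$ that are mapped into $T$.

Give each class its own plane. The graphs $G_T$ that belong to one class are vertex-disjoint, so they can be drawn in disjoint regions of that plane. Therefore
\begin{equation}\label{eq:types}
\Cr_k(G)\le\sum_T\Cr(G_T).
\end{equation}

In \cite{designs}, the main types are the complete graphs on the blocks of a resolvable design, and each $G_T$ inherits its drawing from a drawing of $G$. We change both choices. Almost all edges of $B$ will lie in types that are subgraphs of one fixed graph $H$, chosen to be nearly extremal for the function $\kappa(N,e)$. The graph $G_T$ will then follow a drawing of $H$. Put
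$$X(H)=\Cr(H)+\frac12\sum_{x\in V(H)}\deg(x)^2 .$$
The next lemma is the usual estimate for cloning the vertices of a drawing.

\begin{lemma}\label{le:clone}
Suppose that $\xi\colon V(F)\to V(H)$ maps every edge of $F$ to an edge of $H$, and that each edge of $H$ has at most $W$ preimages. Then $\Cr(F)\le W^2X(H)$.
\end{lemma}

\begin{proof}
In an optimal drawing of $H$, enlarge each vertex to a small disc and each edge to a thin band. Place the vertices of $\xi^{-1}(x)$ in general position in the disc of $x$. The preimages of an edge run along its band as disjoint curves. Inside a disc, each curve is joined to its endvertex by a segment.

Each crossing of $H$ gives at most $W^2$ crossings. The disc of $x$ contains at most $W\deg(x)$ segments, and so at most $\frac12W^2\deg(x)^2$ crossings.
\end{proof}

If $H$ has $h$ vertices and $f$ edges, the method will give $\limsup k^2c_k\le X(H)h^2/(8f^3)$. Large complete graphs $H$, drawn as by Hill, return \eqref{eq:old}. The next lemma supplies the best possible choice. Its proof uses the vertex splitting argument of \cite{PST}.

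\begin{lemma}\label{le:choice}
For every $\eta>0$ there is a graph $H$, with $h$ vertices and $f\ge1$ edges, such that $X(H)h^2/f^3\le\kappa+\eta$. There is also a bipartite graph $H$ with $X(H)h^2/f^3\le\kappa_b+\eta$.
\end{lemma}

\begin{proof}
Let $a$ be a large integer. By \eqref{eq:mid}, there is a drawing of a graph with $a^2$ vertices, exactly $a^3$ edges, and $(\kappa+o(1))a^5$ crossings. Put $D=\lceil a^{3/2}\rceil$. Replace each vertex $v$ of degree more than $D$ by $\lceil\deg(v)/D\rceil$ nearby vertices, each of which takes over at most $D$ edges that are consecutive around $v$. This creates no crossings and adds at most $2a^3/D=o(a^2)$ vertices.

The resulting graph $H$ has $h=(1+o(1))a^2$ and $f=a^3$, and
$$\sum_x\deg(x)^2\le2a^3D=o(a^5).$$
Thus $X(H)h^2/f^3\le\kappa+o(1)$. Splitting keeps a graph bipartite, so the second statement follows in the same way.
\end{proof}

Before constructing the designs, we prove the explicit bound, for which independent random labels suffice.

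\section{Proof of Theorem~\ref{th:small}: small values of $k$}\label{small}

We use the random drawings on the sphere introduced by Moon~\cite{moon}. A drawing on the sphere projects to a plane drawing with the same crossings. Join two independent uniform points of the unit sphere by the shorter great circle arc. Its length exceeds $t\in[0,\pi]$ with probability $\cos^2(t/2)$.

Two independent such arcs, conditioned on having lengths $\alpha$ and $\beta$, cross with probability
\begin{equation}\label{eq:moon}
2\cdot\frac{\alpha}{2\pi}\cdot\frac{\beta}{2\pi}=\frac{\alpha\beta}{2\pi^2}.
\end{equation}
Indeed, their great circles meet in two antipodal points, each arc is uniformly placed on its circle, and neither arc contains both points. Two arcs with a common endpoint almost surely do not cross.

\begin{proof}[Proof of Theorem~\ref{th:small}]
Take $k$ unit spheres. Give every vertex of $K_n$ a uniform random position on each sphere, all $kn$ positions being independent. Draw each edge on the sphere where its endpoints are closest.

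Let $\alpha_1,\dots,\alpha_k$ be the $k$ distances between the endpoints of an edge. Then
$$\mu:=\EE\min_i\alpha_i=\int_0^\pi\cos^{2k}(t/2)\,dt=\frac{\pi}{4^k}\binom{2k}{k}.$$
By symmetry, $\EE[\alpha_i\cdot\mathbf 1\{\alpha_i=\min_j\alpha_j\}]=\mu/k$ for each $i$.

For two edges with no common endpoint, condition on all $2k$ distances and apply \eqref{eq:moon}. The two edges are independent, so they cross with probability
$$k\cdot\frac{(\mu/k)^2}{2\pi^2}=\frac{1}{2k\cdot16^k}\binom{2k}{k}^2 .$$
There are $3\binom n4$ such pairs of edges, and some outcome has at most the expected number of crossings.
\end{proof}

This gives $k^2c_k\le\frac{1}{16\pi}+o(1)$, which for large $k$ is weaker than \eqref{eq:old}. In that range we need designs.

\section{Almost resolvable graph designs and proofs of Theorems~\ref{th:main} and~\ref{th:values}}

A \emph{resolvable $H$-design} partitions the edges of $K_s$ into spanning classes, each of which is a union of vertex-disjoint copies of $H$. Dukes and Ling~\cite{DL} proved that these designs exist for large $s$ under divisibility conditions. We have no control over the degrees of $H$, so we use an approximate version that holds for every $H$. It is a standard consequence of the following theorem of Pippenger, which extends a theorem of Frankl and R\"odl~\cite{FR}; see~\cite{PS}.

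\begin{theorem}[Pippenger]\label{th:pip}
For every integer $u\ge2$ and every $\eta>0$ there is a $\gamma>0$ with the following property. Suppose that, for some $D>0$, every vertex of a $u$-uniform hypergraph lies in between $(1-\gamma)D$ and $(1+\gamma)D$ hyperedges, and every two distinct vertices lie together in at most $\gamma D$ hyperedges. Then some family of pairwise disjoint hyperedges covers all but at most an $\eta$ fraction of the vertices.
\end{theorem}

\begin{lemma}\label{le:design}
Let $H$ have $h$ vertices and $f\ge1$ edges, let $d=2f/h$, and let $\delta>0$. For all large $s$, the edges of $K_s$ can be partitioned into
\begin{enumerate}[{\rm (a)}]
\item at most $(1+\delta)s/d$ classes, each a subgraph of a vertex-disjoint union of at most $(1+\delta)s/h$ copies of $H$, and
\item at most $\delta s/d$ matchings.
\end{enumerate}
If $H$ is bipartite, the same holds for $K_{s,s}$, with at most $2(1+\delta)s/h$ copies of $H$ in each class in {\rm (a)}.
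\end{lemma}

\begin{proof}
Put $t=\lfloor(1+\delta)s\rfloor$, and let $B$ be $K_t$ or $K_{t,t}$, respectively. Let $B$ have $\nu$ vertices and degree $\Delta\in\{t-1,t\}$, and put $p=\lfloor\Delta/d\rfloor$. All asymptotics below refer to $s\to\infty$, with $H$ and $\delta$ fixed.

Let $M>0$ be the number of subgraphs of $B$ isomorphic to $H$. The graph $B$ is vertex-transitive and edge-transitive. So each vertex lies in $D=Mh/\nu$ of these copies, and each edge lies in $2Mf/(\nu\Delta)=Dd/\Delta$ of them.

Define an $(f+h)$-uniform hypergraph on the set $E(B)\cup(V(B)\times\{1,\dots,p\})$. For each copy $H'$ of $H$ and each $i\le p$, it has the hyperedge $E(H')\cup(V(H')\times\{i\})$. Every pair $(v,i)$ has degree $D$. Every edge of $B$ has degree $pDd/\Delta$, which is at most $D$ and equals $(1+o(1))D$.

To bound the codegrees, fix a vertex or an edge of $B$, and let $v$ be a further vertex of $B$. Under the automorphisms that fix the given vertex, or both ends of the given edge, the orbit of $v$ has at least $t-2$ elements. Hence at most a fraction $h/(t-2)$ of the copies through the given vertex or edge contain $v$. It follows that two distinct pairs $(v,i)$, $(v',i')$ have codegree at most $Dh/(t-2)$, and so do two distinct edges of $B$. An edge of $B$ and a pair $(v,i)$ have codegree at most $Dd/\Delta$. All codegrees are thus $o(D)$.

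The hypergraph has $O(t^2)$ vertices. By Theorem~\ref{th:pip}, there are pairwise disjoint hyperedges that cover all but $o(t^2)$ edges of $B$. They correspond to edge-disjoint copies of $H$, and copies with the same index $i$ are vertex-disjoint. This gives $p\le t/d$ classes, each with at most $\nu/h$ copies.

Let $R$ be the graph of uncovered edges. Only $o(t)$ vertices have degree more than $\delta s/(2d)$ in $R$. Since $t-s\ge\delta s-1$, we can choose a copy of $K_s$ or $K_{s,s}$ in $B$ that avoids them. Restrict all classes to this copy. By Vizing's theorem, what remains of $R$ splits into at most $\delta s/(2d)+1\le\delta s/d$ matchings.
\end{proof}

\subsection{Proof of Theorem~\ref{th:values}(\ref{it:mid}): $\Cr_k(K_n)=(\frac\kappa8+o(1))\frac{n^4}{k^2}$}

\begin{proof}
For $N=kn$ and $e=\binom n2$ we have $e/N\to\infty$ and $e/N^2\le1/(2k^2)\to0$. So the lower bound follows from \eqref{eq:lower} and \eqref{eq:mid}.

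For the upper bound, fix $\delta>0$ and a graph $H$ with $h$ vertices, $f\ge1$ edges, and average degree $d=2f/h$. Put
$$s=\left\lfloor\frac{d(k-1)}{1+2\delta}\right\rfloor,\qquad w=\left\lceil\frac ns\right\rceil .$$
Then $s\to\infty$ and $w=(1+o(1))n/s$. The base graph is $K_s$ with a loop at each vertex. For large $k$, Lemma~\ref{le:design} partitions $K_s$ into at most $(1+2\delta)s/d\le k-1$ classes, and the loops form one more class. Label the vertices of $K_n$ so that each label is used at most $w$ times. Each edge of $K_s$ then has at most $w^2$ preimages.

There are three kinds of types.
\begin{enumerate}
\item Subgraphs of the copies of $H$. There are at most $(1+\delta)^2s^2/(dh)=(1+\delta)^2s^2/(2f)$ of them, and each has $\Cr(G_T)\le w^4X(H)$ by Lemma~\ref{le:clone}.
\item Single edges of the matchings. There are at most $\delta s^2/(2d)$ of them, and each has $\Cr(G_T)\le w^4$, since $X(K_2)=1$.
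\item The $s$ loops. Each has $\Cr(G_T)\le\Cr(K_w)\le w^4$.
\end{enumerate}
By \eqref{eq:types},
$$\Cr_k(K_n)\le w^4s^2\left(\frac{(1+\delta)^2X(H)}{2f}+\frac{\delta}{2d}+\frac1s\right),$$
and $w^4s^2=(1+o(1))(1+2\delta)^2n^4/(d^2k^2)$. Taking the limit superior and then letting $\delta\to0$, we get
$$\limsup\frac{k^2\Cr_k(K_n)}{n^4}\le\frac{X(H)}{2fd^2}=\frac{X(H)h^2}{8f^3}.$$
By Lemma~\ref{le:choice}, the right side can be made smaller than any number above $\kappa/8$.

To deduce $k^2c_k\to\kappa/8$, choose for each $k$ an $n\ge k^2$ with $|\Cr_k(K_n)/n^4-c_k|\le k^{-3}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}: all values of $n$}\label{alln}

For real $a\ge0$, define
$$\varphi(a)=\inf\left\{\frac{\Cr(H)}{|V(H)|}\ :\ |E(H)|\ge a|V(H)|>0\right\}\quad\text{if } a>0,\qquad\varphi(0)=0.$$

\begin{lemma}\label{le:phi}
The function $\varphi$ is convex and continuous on $[0,\infty)$, vanishes on $[0,3]$, and satisfies $\varphi(a)=(\kappa+o(1))a^3$ as $a\to\infty$.
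\end{lemma}

\begin{proof}
Clearly $\varphi$ is finite and nondecreasing, and large plane triangulations show that it vanishes on $[0,3)$. Given two graphs, take a disjoint union of copies of them in which each accounts for half of the vertices. This shows $\varphi(\frac{a+b}2)\le\frac12(\varphi(a)+\varphi(b))$ for $a,b>0$. A monotone midpoint convex function on an open interval is convex and continuous. The first two claims follow.

Let $a\to\infty$. Applying \eqref{eq:mid} with $N=\lceil a^2\rceil$ and $e=\lceil aN\rceil$ gives $\varphi(a)\le(\kappa+o(1))a^3$. Conversely, take $H$ with $|E(H)|\ge a|V(H)|$ and $\Cr(H)/|V(H)|\le\varphi(a)+1$. A disjoint union of enough copies of $H$ has $N\ge a^2$ vertices, and so
$$\varphi(a)+1\ge\frac{\kappa(N,\lceil aN\rceil)}{N}=(\kappa+o(1))a^3. \qedhere$$
\end{proof}

Put $a(n,k)=\frac{n-1}{2k}$. By the definition of $\varphi$ and by \eqref{eq:lower},
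\begin{equation}\label{eq:chain}
kn\,\varphi(a(n,k))\le\kappa\left(kn,\tbinom n2\right)\le\Cr_k(K_n).
\end{equation}

\begin{lemma}\label{le:linear}
If $k\to\infty$ and $a(n,k)\to a<\infty$, then $\Cr_k(K_n)/(kn)\to\varphi(a)$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{eq:chain} and continuity. For the upper bound we may assume that $n\to\infty$, since $\Cr_k(K_n)=0$ when $n\le k$.

Fix $b>a$, and fix $\delta>0$ with $(1+2\delta)a<b$. Choose $H$ with $h$ vertices, at least $bh$ edges, and $\Cr(H)/h\le\varphi(b)+\delta$. Apply Lemma~\ref{le:design} with $s=n$. It partitions $K_n$ into at most $(1+2\delta)n/(2b)$ classes, and this is at most $k$ when $k$ is large. The matchings are planar. Every other class has crossing number at most
$$(1+\delta)\frac nh\Cr(H)\le(1+\delta)(\varphi(b)+\delta)n.$$
Thus $\limsup\Cr_k(K_n)/(kn)\le(1+\delta)(\varphi(b)+\delta)$. Let $\delta\to0$ and then $b\to a$.
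\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{eq:chain}, it suffices to show that for all large $k$ and all $n$,
\begin{equation}\label{eq:goal}
\Cr_k(K_n)\le kn\bigl((1+\eps)\varphi(a(n,k))+\eps\bigr).
\end{equation}
Suppose that \eqref{eq:goal} fails along a sequence of pairs $(n,k)$ with $k\to\infty$. Passing to a subsequence, we may assume that $a(n,k)$ tends to some $a\in[0,\infty]$.

If $a$ is finite, this contradicts Lemma~\ref{le:linear} and the continuity of $\varphi$. If $a=\infty$, then Lemma~\ref{le:phi} gives $kn\,\varphi(a(n,k))=(\frac\kappa8+o(1))\frac{n^4}{k^2}$, and we have a contradiction to Theorem~\ref{th:values}(\ref{it:mid}).
\end{proof}

\subsection{Proof of Theorem~\ref{th:values}(\ref{it:linear}): the range $6k\le n\le10k$}\label{range}

\begin{proof}
By Lemma~\ref{le:linear}, $\Cr_k(K_n)/k^2\to x\,\varphi(x/2)$. It remains to see that
$$\varphi(a)=a-3\ \text{ for } 3\le a\le4,\qquad\varphi(a)=\frac{7a-25}{3}\ \text{ for } 4\le a\le5 .$$
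These values are known from \cite{PT,PRTT}, and we recall the reasons.

A graph with $N\ge3$ vertices and $e$ edges has crossing number at least $e-3(N-2)$ by Euler's formula. It also has crossing number at least $\frac73e-\frac{25}3(N-2)$, by a theorem of Pach, Radoi\v ci\'c, Tardos, and T\'oth~\cite{PRTT}. This gives both lower bounds.

For the upper bounds, by convexity and $\varphi(3)=0$ we only need $\varphi(4)\le1$ and $\varphi(5)\le\frac{10}3$. A large square grid on $N$ vertices, with both diagonals added in each cell, has $(4-o(1))N$ edges and at most $N$ crossings. A large patch of the Cairo tiling, a periodic edge-to-edge tiling by convex pentagons, has $N$ vertices, $(\frac53+o(1))N$ edges, and $(\frac23+o(1))N$ pentagons. Adding all five diagonals of each pentagon gives $(5+o(1))N$ edges and $(\frac{10}3+o(1))N$ crossings. Both bounds now follow from the continuity of $\varphi$.
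\end{proof}

\subsection{Proof of Theorem~\ref{th:values}(\ref{it:all}): arbitrary graphs}

\begin{proof}
Fix an optimal $k$-planar drawing of $K_N$, with $N$ large, and map $V(G)$ into $V(K_N)$ by a uniformly random injection. Adjacent edges of $G$ do not cross in the induced drawing. Two nonadjacent edges cross with probability $\Cr_k(K_N)/(3\binom N4)$, which tends to $8c_k$ as $N\to\infty$. Hence
$$\Cr_k(G)\le8c_k\binom e2\le4c_ke^2,$$
and $4c_k=(\frac\kappa2+o(1))/k^2$ by part (\ref{it:mid}). For $G=K_n$, the ratio $\Cr_k(G)/e^2$ tends to $4c_k$ as $n\to\infty$, so the constant cannot be lowered.
\end{proof}

\section{Proof of Theorem~\ref{th:bip}}

We begin with the lower bound in (\ref{it:bipmid}). Assume $m\le n$. In an optimal $k$-planar drawing of $K_{m,n}$, keep a random set of $m$ of the $n$ vertices on the larger side. Each crossing survives with probability $\frac{m(m-1)}{n(n-1)}\le\frac{m^2}{n^2}$. The $k$ planes of a drawing of $K_{m,m}$, placed side by side, show a bipartite graph with $2km$ vertices and $m^2$ edges. Therefore
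$$\Cr_k(K_{m,n})\ge\frac{n^2}{m^2}\Cr_k(K_{m,m})\ge\frac{n^2}{m^2}\,\kappa_b(2km,m^2)=\left(\frac{\kappa_b}4+o(1)\right)\frac{m^2n^2}{k^2}.$$

For the upper bound, fix $\delta>0$ and a bipartite graph $H$ with $h$ vertices, $f\ge1$ edges, and $d=2f/h$. Put $s=\lfloor dk/(1+2\delta)\rfloor$. The base graph is $K_{s,s}$, partitioned into at most $k$ classes by Lemma~\ref{le:design}. Distribute each side of $K_{m,n}$ as evenly as possible over the corresponding side of $K_{s,s}$. Each edge of the base graph has at most
$$W=\left\lceil\frac ms\right\rceil\left\lceil\frac ns\right\rceil=(1+o(1))\frac{mn}{s^2}$$
preimages. At most $(1+\delta)^2s^2/f$ types come from copies of $H$, and at most $\delta s^2/d$ come from matching edges. By \eqref{eq:types} and Lemma~\ref{le:clone},
$$\Cr_k(K_{m,n})\le W^2s^2\left(\frac{(1+\delta)^2X(H)}{f}+\frac\delta d\right).$$
Taking the limit superior and then letting $\delta\to0$, we get
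$$\limsup\frac{k^2\Cr_k(K_{m,n})}{m^2n^2}\le\frac{X(H)}{fd^2}=\frac{X(H)h^2}{4f^3}.$$
The bipartite case of Lemma~\ref{le:choice} now gives the asymptotic formula. Comparing it with Theorem~\ref{th:values}(\ref{it:all}) for $G=K_{m,n}$ shows $\frac{\kappa_b}4\le\frac\kappa2$, and $\frac\kappa2\le\frac4{9\pi^2}<\frac1{22.2}$.

For (\ref{it:bipeven}), first let $k=2$. Place all vertices independently and uniformly on a unit sphere. On a second sphere, give the vertices of one side the same positions, and give the vertices of the other side the antipodal positions. An edge of length $\alpha$ on the first sphere has length $\pi-\alpha$ on the second. Draw it on the sphere where its length is at most $\pi/2$.

On each sphere separately, the vertices are independent and uniform, and
$$\EE[\alpha\cdot\mathbf 1\{\alpha\le\pi/2\}]=\int_0^{\pi/2}\frac{t\sin t}{2}\,dt=\frac12 .$$
By \eqref{eq:moon}, two nonadjacent edges cross on a given sphere with probability $1/(8\pi^2)$. There are $2\binom m2\binom n2$ such pairs and two spheres, so
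$$\Cr_2(K_{m,n})\le\frac{m(m-1)n(n-1)}{8\pi^2}.$$

Now let $k=2j$. Asplund et al.~\cite{designs} proved that $\Cr_j(G)\le\Cr(G)/j^2$ for every bipartite graph $G$. Applying this to the graphs in both planes gives $\Cr_k(K_{m,n})\le4\Cr_2(K_{m,n})/k^2$, as required. \qed

\section{Theorem~\ref{th:rect}: rectilinear drawings}

Disjoint unions of straight-line drawings can be placed side by side, so \eqref{eq:lower}, \eqref{eq:types} and Lemma~\ref{le:phi} carry over. Lemma~\ref{le:design} does not involve drawings. Define $X(H)$ using $\rcr(H)$. Only Lemmas~\ref{le:clone} and~\ref{le:choice} need new arguments. In both, we start from a straight-line drawing with its vertices in general position.

For Lemma~\ref{le:clone}, place the vertices of $\xi^{-1}(x)$ in general position very close to $x$, and draw all edges of $F$ straight. Two edges whose images have no common endpoint cross only if their images cross. This accounts for at most $W^2\rcr(H)$ crossings. There are at most $\frac12W^2\sum_x\deg(x)^2$ other pairs of edges, and each pair crosses at most once.

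For Lemma~\ref{le:choice}, treat the vertices $v$ of degree more than $D$ one at a time. Using rays from $v$ that contain no edge, cut the plane into at most $\lceil\deg(v)/D\rceil+3$ sectors, each of angle less than $\pi$ and each containing at most $D$ of the edges at $v$. Replace $v$ by one generic point in the interior of each sector, very close to $v$, and join that point to the neighbors of $v$ in its sector. The sectors are convex, so the new edges do not cross each other. If the new points are close enough to $v$, all other crossings are unchanged. In total we add $O(a^3/D)=o(a^2)$ vertices, as before.

Finally, the drawings in Section~\ref{range} are straight-line drawings, and the lower bounds used there remain valid because $\rcr\ge\Cr$. So the explicit limits in Theorem~\ref{th:values}(\ref{it:linear}) are the same in the rectilinear case. The remaining steps of the proofs are unchanged. \qed

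\begin{thebibliography}{99}

\bibitem{designs} J. Asplund, \'E. Czabarka, G. Clark, G. Cochran, A. Hamm, G. Spencer, L. Sz\'ekely, L. Taylor, and Z. Wang, Using block designs in crossing number bounds, \emph{J. Combin. Des.} {\bf 27} (2019), 586--597.

\bibitem{BK} A. B\"ungener and M. Kaufmann, Improving the crossing lemma by characterizing dense 2-planar and 3-planar graphs, in: \emph{Graph Drawing and Network Visualization (GD 2024)}, LIPIcs {\bf 320}, 2024.

\bibitem{lemma} \emph{A crossing lemma with constant $2/27$}, preprint, arXiv:2612.44886.

\bibitem{classes} \'E. Czabarka, J. Reiswig, L. Sz\'ekely, and Z. Wang, Midrange crossing constants for graph classes, \emph{Indian J. Discrete Math.} {\bf 5} (2019), 23--35.

\bibitem{remarks} \'E. Czabarka, I. Singgih, L. Sz\'ekely, and Z. Wang, Some remarks on the midrange crossing constant, \emph{Studia Sci. Math. Hungar.} {\bf 57} (2020), 187--192.

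\bibitem{survey} \'E. Czabarka, O. S\'ykora, L. A. Sz\'ekely, and I. Vr\v to, Biplanar crossing numbers I: a survey of results and problems, in: \emph{More Sets, Graphs and Numbers}, Bolyai Soc. Math. Stud. {\bf 15}, Springer, 2006, 57--77.

\bibitem{DL} P. Dukes and A. C. H. Ling, Asymptotic existence of resolvable graph designs, \emph{Canad. Math. Bull.} {\bf 50} (2007), 504--518.

\bibitem{DGM} S. Durocher, E. Gethner, and D. Mondal, On the biplanar crossing number of $K_n$, in: \emph{Proc. 28th Canadian Conference on Computational Geometry}, 2016.

\bibitem{FR} P. Frankl and V. R\"odl, Near perfect coverings in graphs and hypergraphs, \emph{European J. Combin.} {\bf 6} (1985), 317--326.

\bibitem{LS} S. Lepsveridze and O. Sol\'e-Pi, On the geodesic midrange crossing constant, arXiv:2605.16700.

\bibitem{moon} J. W. Moon, On the distribution of crossings in random complete graphs, \emph{J. Soc. Indust. Appl. Math.} {\bf 13} (1965), 506--510.

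\bibitem{openai} OpenAI, \emph{The crossing number of complete graphs} and \emph{The crossing number of complete bipartite graphs}, preprints, September 2026, github.com/openai/math.

\bibitem{owens} A. Owens, On the biplanar crossing number, \emph{IEEE Trans. Circuit Theory} {\bf 18} (1971), 277--280.

\bibitem{PRTT} J. Pach, R. Radoi\v ci\'c, G. Tardos, and G. T\'oth, Improving the crossing lemma by finding more crossings in sparse graphs, \emph{Discrete Comput. Geom.} {\bf 36} (2006), 527--552.

\bibitem{PST} J. Pach, J. Spencer, and G. T\'oth, New bounds on crossing numbers, \emph{Discrete Comput. Geom.} {\bf 24} (2000), 623--644.

\bibitem{pach} J. Pach, L. A. Sz\'ekely, Cs. D. T\'oth, and G. T\'oth, Note on $k$-planar crossing numbers, \emph{Comput. Geom.} {\bf 68} (2018), 2--6.

\bibitem{PT} J. Pach and G. T\'oth, Graphs drawn with few crossings per edge, \emph{Combinatorica} {\bf 17} (1997), 427--439.

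\bibitem{PS} N. Pippenger and J. Spencer, Asymptotic behavior of the chromatic index for hypergraphs, \emph{J. Combin. Theory Ser. A} {\bf 51} (1989), 24--42.

\bibitem{kplanar} F. Shahrokhi, O. S\'ykora, L. A. Sz\'ekely, and I. Vr\v to, On $k$-planar crossing numbers, \emph{Discrete Appl. Math.} {\bf 155} (2007), 1106--1115.

\bibitem{SZ} A. Shavali and H. Zarrabi-Zadeh, New bounds on the biplanar and $k$-planar crossing numbers, arXiv:1911.06403.

\end{thebibliography}

\end{document}
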